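\documentclass[10pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{cor}{Corollary}
\newtheorem{assump}{Assumption}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Balanced Allocation with Random Walk Based Sampling\\ on Arbitrary Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $d\ge2$ independent non-backtracking random walks run on a $k$-regular graph whose $n$ vertices are bins, and let each ball go to a least loaded bin among their current positions. Tang and Subramanian proved that, for two walks and $n$ balls, the maximum load is at most $\log_2\log n+O(1)$ if the graph is an expander of logarithmic girth.

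We give matching upper and lower bounds for every expander of fixed degree and every number $m\ge n$ of balls, with no assumption on the girth. Let $\phi_g$ be the fraction of vertices on cycles of length at most $g$, and let $L_g=\max\{1,\log(n\phi_g^d)\}$. With high probability the maximum load is
\[
\frac mn+\max\Big\{\log_d\log n,\ \max_{g\ge 3}\big(\log_dL_g+\Theta(L_g/g)\big)\Big\}\pm O(1).
\]
In particular it is $m/n+\log_d\log n\pm O(1)$ on random regular graphs, and the worst case over expanders of girth $g=o(\log n)$ is $m/n+\log_d\log n+\Theta(\log n/g)$. The spectral gap may even be exponentially small in the girth.
\end{abstract}

\section{Introduction}

Suppose that $m$ balls arrive one at a time, and that each joins the least loaded of $d\ge2$ bins drawn independently and uniformly from $n$ bins. Azar et al.\ \cite{ABKU} found that for $m=n$ the fullest bin holds $\log_d\log n\pm O(1)$ balls with high probability. Berenbrink et al.\ \cite{BCSV} extended this to the heavily loaded case: for any $m$, the \emph{gap} between the maximum load and the average load is at most $\log_d\log n+O(1)$. Talwar and Wieder \cite{TW} later derived a slightly weaker bound by a short argument built on the potential function of Peres, Talwar and Wieder \cite{PTW}.

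A large literature ties the choices to a graph. A ball may be offered the two ends of a random edge \cite{KP,PTW,BF,BPSS}, the vertices of a random hyperedge \cite{Godfrey,GMP}, or vertices on a short walk from a fresh random starting point \cite{Pourmiri}. Alon et al.\ \cite{ABLS} proposed a model in which successive balls are strongly dependent. Two non-backtracking random walks run on an expander of high girth, and each ball takes the less loaded of their two positions. They asked whether the maximum load is then $\Theta(\log\log n)$.

The closest work to ours is that of Tang and Subramanian \cite{TS}, who studied this model (their third scheme) along with two variants that reset the walks. For $d=2$, $m=n$ and an expander of fixed degree, they proved an upper bound of $\log_2\log n+O(1)$ for girth $\Omega(\log n)$, and of $O(\log\log n)$ for girth $\Omega(\log n/\log\log n)$. They also proved a lower bound of $\Omega(\log n/g)$ when every vertex is on a cycle of length $g$. They left open whether logarithmic girth is needed for the first bound, and did not prove a lower bound of order $\log\log n$. A sequel \cite{TS2} treats a queueing version, again on expanders of high girth. To our knowledge these are the best earlier results on the model. They give no upper bound for a random regular graph, whose girth is bounded in probability, and none on the gap for $m\gg n$.

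\textbf{\textit{Overview of Results:}} Fix the degree $k\ge3$ and the number of walks $d\ge2$. Let $\phi_g$ be the fraction of the vertices of $G$ that lie on a cycle of length at most $g$, and put
\begin{equation}\label{eq:F}
L_g=\max\{1,\log(n\phi_g^d)\},\qquad
F_a(G)=\max\Big\{\log_d\log n,\ \max_{g\ge3}\Big(\log_dL_g+a\,\frac{L_g}{g}\Big)\Big\}.
\end{equation}
Theorems \ref{thm:upper} and \ref{thm:lower} show that there are positive constants $a,A,C$ such that, for every expander, every $m\ge n$ and every tie-breaking rule, with high probability
\[
F_a(G)-C\ \le\ \Gap(m)\ \le\ F_A(G)+C .
\]
The formula has a simple meaning. In $n$ steps there are about $e^{L_g}$ occasions on which all the walkers are on cycles of length at most $g$. This is enough for them to meet there at bins that are $\log_dL_g-O(1)$ above average, and then to go around the cycles $\Theta(L_g/g)$ times.

Three consequences are derived in Section \ref{sec:disc}. First, the maximum load for $m=n$ is $\Theta(\log\log n)$ if and only if $\max_gL_g/g=O(\log\log n)$, which decides the question of \cite{ABLS} for each individual expander. Second, girth $\gamma$ guarantees a gap of at most $\log_d\log n+O(1+\log n/\gamma)$, and this is sharp. So the logarithmic girth hypothesis of \cite{TS} cannot be replaced by any $o(\log n)$ bound on the girth. Third, a random regular graph performs as well as independent sampling, up to an additive constant, for all $m\ge n$.

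Several tools come from earlier work. The layered inductions in both directions originate in \cite{ABKU}. The hyperbolic cosine potential is from \cite{PTW}, and its use as the base of a layered induction is from \cite{TW}. Using a second potential with a larger parameter to prove concentration is an idea of Los and Sauerwald \cite{LS}. We condition on the state one mixing time earlier, as in \cite{TS}. The bound on returns through tree-like neighborhoods and the idea of following a short cycle are from \cite{ABLS}. What we add is a drift estimate that tolerates short cycles, and load estimates valid for each single bin and for small sets of bins. These let us handle the few vertices near short cycles separately.

\subsection{Deviation Inequalities}

The dependence between nearby steps is handled by one elementary lemma.

\begin{lemma}\label{lem:dev}
Let $(\F_t)$ be a filtration and $\tau\ge1$ an integer. For $t$ in a finite interval, let $X_t$ be square integrable and $\F_{t+1}$-measurable, and put $Y_t=\E[X_t\mid\F_{t-\tau}]$.
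\begin{enumerate}[(a)]
\item $\E\big(\sum_t(X_t-Y_t)\big)^2\le3\tau\sum_t\E X_t^2$.
\item If the $X_t$ are indicators and $\varepsilon>0$, then $\P(\sum_tX_t\ge1,\ \sum_tY_t\le\varepsilon)\le\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variables $X_s-Y_s$ and $X_t-Y_t$ are orthogonal if $|t-s|>\tau$. Otherwise their inner product is at most $(\E X_s^2+\E X_t^2)/2$. This gives (a). For (b), let $\chi_t$ indicate that $\sum_{s\le t}Y_s\le\varepsilon$. It is $\F_{t-\tau}$-measurable, so the probability is at most $\E\sum_t\chi_tX_t=\E\sum_t\chi_tY_t\le\varepsilon$.
\end{proof}

\section{The Reset-Free Scheme: Model}

Let $G=(V,E)$ be a simple $k$-regular graph on $n$ vertices, with $k\ge3$. A non-backtracking random walk is the Markov chain on directed edges that moves from $(u,v)$ to a uniformly chosen $(v,w)$ with $w\neq u$. Its \emph{position} is the head of its current edge. We run $d\ge2$ independent walks from uniformly random directed edges, which is the stationary distribution, and write $\mathbf W(t)=(W_1(t),\dots,W_d(t))$ for their positions.

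At time $t=0,1,\dots$, ball $t$ joins a least loaded bin among $W_1(t),\dots,W_d(t)$. Ties may be broken by any rule that uses the history up to time $t$ and randomness independent of the walks.

\subsection{Model Setup}

Let $Q_v(t)$ be the load of bin $v$ just before ball $t$ is placed. The \emph{height} of a ball is the load of its bin just after it is placed. It is convenient to extend the stationary walks to negative times, with $Q_v(t)=0$ for $t\le0$. Define
\[
x_v(t)=Q_v(t)-\frac{\max\{t,0\}}n,\qquad \Gap(m)=\max_vx_v(m).
\]
Let $\F_t$ be generated by the walks and the loads up to time $t$. Given $\F_t$, the walks continue as independent non-backtracking random walks.

Write $\gamma$ for the girth of $G$. If $k=\lambda_1\ge\dots\ge\lambda_n$ are the adjacency eigenvalues, let $\lambda=\max_{i\ge2}|\lambda_i|$. We make the following assumption throughout.

\begin{assump}\label{as}
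For a fixed $\delta>0$, we have $k-\lambda\ge\delta\,e^{-\gamma/(100d)}$.
\end{assump}

\begin{example}
An \emph{expander}, in the sense of \cite{ABLS,TS}, has $k-\lambda\ge\delta$. It satisfies Assumption \ref{as} whatever its girth. For girth at least $\kappa\log n$, a spectral gap of $n^{-\kappa/(100d)}$ is enough. Some such assumption is needed, because on a disjoint union of small graphs the walkers see only $d$ components.
\end{example}

The letters $c,C$ denote positive constants that depend only on $k,d,\delta$ and may change from line to line. Constants with subscripts are fixed once chosen. We take $n$ large in terms of $k,d,\delta$. \emph{With high probability} means with probability $1-o(1)$ as $n\to\infty$, uniformly in $G$, $m$ and the tie-breaking rule. Logarithms without a base are natural.

\section{The Upper Bound: Main Results}

\begin{thm}\label{thm:upper}
Under Assumption \ref{as} there are constants $A,C$ such that, for every $m\ge0$, with high probability $\Gap(m)\le F_A(G)+C$.
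\end{thm}

We compare the load that a walker sees with the load of the same bin one mixing time earlier. The difference is at most the number of recent visits, which has an exponential tail even on a short cycle. This yields a potential function bound, and then a layered induction that gives a doubly exponential tail for each bin. Finally we weigh this tail against the chance of repeated returns to the bin.

\subsection{Preliminary Results}

\begin{defn}
The \emph{return length} $r(v)$ is the least positive length of a non-backtracking walk from $v$ to $v$. No condition links the last step of this walk to the first.
\end{defn}

Such a walk contains a cycle. So if $r(v)\le r$, then $v$ is within distance $r-3$ of a cycle of length at most $r$. Hence
\begin{equation}\label{eq:count}
\frac1n\,|\{v:r(v)\le r\}|\le k^r\phi_r\le n^{-1/d}\exp(L_r/d+r\log k)\qquad(r\ge3).
\end{equation}
Set
\[
T=e^{\gamma/(100d)},\qquad \tau=2\lceil T\log^2n\rceil,\qquad
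\P_t=\P(\,\cdot\mid\F_{t-\tau}),\qquad \E_t=\E[\,\cdot\mid\F_{t-\tau}].
\]
The following facts about a single walk are proved in the Appendix.

\begin{lemma}\label{lem:walk}
\begin{enumerate}[(a)]
\item For all $v$ we have $\gamma\le r(v)\le3\log n$. Consequently $\tau\le n^{1/(30d)}$.
\item From any start, and for $\tau/2\le t\le\tau$, the walk is on any given directed edge at time $t$ with probability between $(1-1/n)/(kn)$ and $(1+1/n)/(kn)$.
\item There are constants $c_0,C_0>0$ with the following property. From any start, and for any integer $b\ge0$, the walk visits $v$ more than $b$ times during $[0,\tau]$ with probability at most $C_0e^{-c_0r(v)b}$.
\end{enumerate}
\end{lemma}

Let $N^j_v(t)$ count the times in $[t-\tau,t-1]$ at which walker $j$ is at $v$, and let $N_v(t)=\sum_jN_v^j(t)$. Then
\begin{equation}\label{eq:stale}
Q_v(t-\tau)\le Q_v(t)\le Q_v(t-\tau)+N_v(t).
\end{equation}
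Define the decreasing function
\[
\pi(b)=\frac\tau n+\frac{2C_0}n\sum_ve^{-c_0r(v)b}.
\]

\begin{lemma}\label{lem:window}
For all times $t$, walkers $j\ne l$ and bins $u,v$:
\begin{enumerate}[(a)]
\item $|n\,\P_t(W_j(t)=u)-1|\le1/n$;
\item $\P_t(N_v^j(t)\ge b\mid W_j(t)=u)\le Ce^{-cr(v)b}$ for real $b\ge4$;
\item $\P_t(N^j_{W_j(t)}(t)\ge b)\le\pi(b)$ for integers $b\ge1$;
\item $\P(N^l_{W_j(t)}(t)>b)\le\tau\pi(b)/n$ for integers $b\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{lem:walk}(b). Split $[t-\tau,t-1]$ into two halves. The same lemma gives two facts under $\P_t$. First, given the path during the first half, $W_j(t)$ equals any given vertex with probability at most $2/n$. Second, the law of the path on $[t-\tau/2,t]$ is at most twice its stationary law. The stationary path is uniform among non-backtracking walks of its length, so its reversal is again a stationary non-backtracking random walk.

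For (b), one half must contain more than $\lceil b/2\rceil-1\ge b/4$ visits. Apply Lemma \ref{lem:walk}(c) to the forward walk for the first half, and to the reversed walk from $u$ for the second. In each case the probability of so many visits together with $W_j(t)=u$ is at most $(2C_0/n)e^{-c_0r(v)b/4}$. Now divide by $\P_t(W_j(t)=u)\ge1/(2n)$.

For (c), the probability that walker $j$ visited $W_j(t)$ during the first half is at most $\tau/n$. Otherwise the reversed walk on $[t-\tau/2,t]$ visits its starting vertex more than $b$ times. Apply Lemma \ref{lem:walk}(c) and sum over this vertex.

For (d), $W_j(t)$ is uniform and independent of walker $l$. By stationarity, walker $l$ visits a given $v$ during $[t-\tau,t-1]$ with probability at most $\tau/n$. Apply Lemma \ref{lem:walk}(c) from the first visit and average over $v$.
\end{proof}

The walkers are independent under $\P_t$. So by (b) there are constants $K,\alpha_0>0$ such that, for all $v$ and $t$,
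\begin{equation}\label{eq:K}
\P_t\big(N_v(t)>K\mid\mathbf W(t)\big)\le\frac1{100d},\qquad
\E_t\big[(N_v(t)+1)e^{\alpha_0(N_v(t)+1)}\mid\mathbf W(t)\big]\le K.
\end{equation}
These estimates give the base case for both of our inductions. Its proof is also in the Appendix.

\begin{lemma}\label{lem:pot}
There is a constant $\alpha>0$ such that, for every $m\ge0$ and every nonempty $S\subseteq V$, with probability at least $1-C\tau/|S|$,
\[
\frac1n\sum_{v\in V}\cosh(\alpha x_v(m))\le25
\qquad\text{and}\qquad
\frac1{|S|}\sum_{v\in S}e^{-\alpha x_v(m)}\le C.
\]
\end{lemma}

We look back from time $m$ in epochs of $n$ balls. Put
\[
s^*=\lceil\log^2n\rceil,\qquad t_s=\max\{m-sn,0\}\quad(0\le s\le s^*),
\]
and call $[t_{s+1},t_s)$ epoch $s$. Let $\mathcal A$ be the event that $Q_v(t_{s^*})\le m/n$ for all $v$. If $t_{s^*}=0$ it always holds. Otherwise the first bound of Lemma \ref{lem:pot} at time $t_{s^*}$ gives $x_v(t_{s^*})\le\alpha^{-1}\log(50n)\le s^*$. Thus
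\begin{equation}\label{eq:A}
\P(\mathcal A^c)\le C\tau/n.
\end{equation}

Let $r_0$ be the least $r$ such that more than $n^{1-3/(4d)}$ vertices have $r(v)\le r$, and let $i^*=\lfloor\log_d(\frac23\log n)\rfloor$. The key lemma is as follows.

\begin{lemma}\label{lem:key}
There is an integer $1\le\Delta\le C(1+\log n/r_0)$ with $\pi(\Delta)\le n^{-2/(3d)}$ such that, for every $m\ge0$:
\begin{enumerate}[(a)]
\item with probability at least $1-n^{-1/4}$, at most $n^{1/3}$ bins have $x_v(m)\ge\Delta+i^*$;
\item $\P(x_v(m)\ge\Delta+i)\le Ce^{-cd^i}$ for every bin $v$ and every $0\le i\le i^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\theta\in[1,d)$ with $\theta d^{i^*}=\frac23\log n$, and set
\[
\beta_i=4^{-3}\exp(-\theta d^i),\qquad w_s=(s+1)^{-2}.
\]
Then $\beta_{i^*}\le n^{-2/3}$, and $\beta_iw_{s^*}\ge n^{-2/(3d)-o(1)}$ for $i<i^*$. The definition of $r_0$ gives $\pi(b)\le C(n^{-3/(4d)}+e^{-c_0r_0b})$. So for a large constant $C_1$, the integers
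\[
b_i=\lceil C_1(d^i+\log\log n)/r_0\rceil
\]
satisfy
\begin{equation}\label{eq:small}
\pi(b_i)\le\beta_iw_{s^*},\qquad 2d^2\tau/n\le(\beta_iw_{s^*})^d\qquad(0\le i<i^*).
\end{equation}
Fix a constant integer $h_0\ge1$ with $50e^{-\alpha(h_0+s)}\le\beta_0w_s$ for all $s\ge0$. Put $h_{i+1}=h_i+b_i$ and $\Delta=h_{i^*}-i^*+1$. Since $\sum_{i<i^*}(d^i+\log\log n)\le C\log n$, we have $\Delta\le C(1+\log n/r_0)$. Also $\Delta\ge b_{i^*-1}$, so $\pi(\Delta)\le\beta_{i^*-1}\le n^{-2/(3d)}$.

Define
\[
U_i(t)=\{v:Q_v(t)\ge\lceil m/n\rceil+h_i\},\qquad
\mathcal E_i=\{|U_i(t_s)|\le\beta_iw_sn\text{ for all }0\le s<s^*\}.
\]
The sets $U_i(t)$ increase with $t$. Since $h_i-i$ is nondecreasing, $x_v(m)\ge\Delta+i$ implies $v\in U_i(m)$.

If $t_s=0$ then $U_0(t_s)$ is empty. Otherwise each of its members has $x_v(t_s)\ge h_0+s$. So Lemma \ref{lem:pot} with $S=V$ and the choice of $h_0$ give $\P(\mathcal E_0^c)\le Cs^*\tau/n$.

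Now fix $i<i^*$. For $t$ in epoch $s$, let $I_t$ indicate that ball $t$ has height at least $\lceil m/n\rceil+h_{i+1}$ and that $|U_i(t-\tau)|\le\beta_iw_sn$. On $\mathcal E_i$ the second condition is automatic. Hence on $\mathcal A\cap\mathcal E_i$, every bin of $U_{i+1}(t_s)$ received a ball $t\in[t_{s^*},t_s)$ with $I_t=1$.

If $I_t=1$, then all sampled bins have load at least $\lceil m/n\rceil+h_i+b_i-1$ at time $t$. By \eqref{eq:stale}, every walker $j$ then satisfies one of
\begin{center}
(i) $W_j(t)\in U_i(t-\tau)$;\qquad (ii) $N^j_{W_j(t)}(t)\ge b_i$;\qquad (iii) $N^l_{W_j(t)}(t)\ge1$ for some $l\ne j$.
\end{center}
Suppose $|U_i(t-\tau)|\le\beta_iw_sn$. Under $\P_t$ the events ``(i) or (ii)'' are independent for different $j$. By Lemma \ref{lem:window} and \eqref{eq:small}, each has probability at most $3\beta_iw_s$. Given the paths of the other walkers, (iii) has probability at most $2d\tau/n$. Therefore
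\[
\E_tI_t\le(3\beta_iw_s)^d+2d^2\tau/n\le(4\beta_iw_s)^d .
\]
We have $\sum_{s'\ge s}w_{s'}^d\le2w_s$ and $4^{d+1}\beta_i^d\le\beta_{i+1}$, so
\[
\sum_{t_{s^*}\le t<t_s}\E_tI_t\le\mu:=\tfrac12\beta_{i+1}w_sn,\qquad\text{where }\mu\ge n^{1/3-o(1)}.
\]
By Lemma \ref{lem:dev}(a) and Chebyshev's inequality, the sum of these $I_t$ exceeds $2\mu$ with probability at most $3\tau/\mu$. A union bound over $s$ gives $\P(\mathcal A\cap\mathcal E_i\cap\mathcal E_{i+1}^c)\le\tau n^{-1/3+o(1)}$. As $\tau\le n^{1/60}$, the event $\mathcal A\cap\mathcal E_0\cap\dots\cap\mathcal E_{i^*}$ has probability at least $1-n^{-1/4}$. This proves (a).

For (b), fix $v$, $i<i^*$ and a walker $j$, and pick any other walker. If $I_t=1$, that other walker satisfies (i), (ii) or (iii). Conditioning on all the remaining walkers, we obtain for $t$ in epoch $s$
\[
\P(W_j(t)=v,\ I_t=1)\le\frac2n\Big(3\beta_iw_s+\frac{2d\tau}n\Big)\le\frac{8\beta_iw_s}n .
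\]
Summing over $j$ and $t$ gives $\P(v\in U_{i+1}(m))\le16d\beta_i+n^{-1/4}$. This is at most $Ce^{-d^i/4}$, because $d^i\le\log n$. So (b) holds at index $i+1$, and it is trivial at index $0$.
\end{proof}

\subsection{Proof of the Main Theorem}

Let $A\ge4$ be a constant to be chosen, and put $H=F_A(G)+A$. Note that $H-i\ge A$ for $i\le i^*$. For $t_{s^*}\le t<m$, let $J_t$ indicate that
\begin{equation}\label{eq:J}
Q_{W_j(t)}(t-\tau)+N^j_{W_j(t)}(t)\ge m/n+\Delta+H\qquad\text{for all }j.
\end{equation}

\begin{claim}\label{cl:J}
If $A$ is large enough, then with high probability $J_t=0$ for all these $t$.
\end{claim}

\begin{proof}
Choose a constant $c_1>0$ that is at most the constant $c$ of Lemma \ref{lem:window}(b), and at most $1/d$ times the constant $c$ of Lemma \ref{lem:key}(b). Let $\omega_v(z)=1$ for $z<4$ and $\omega_v(z)=e^{-c_1r(v)z}$ for $z\ge4$. Define
\[
R(t)=\frac1n\sum_v\omega_v\big(m/n+\Delta+H-Q_v(t)\big),
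\]
which is nondecreasing in $t$. The $d$ conditions in \eqref{eq:J} are independent under $\P_t$. By Lemma \ref{lem:window}(a) and (b), each has probability at most $CR(t-\tau)$. Thus
\begin{equation}\label{eq:sumJ}
\sum_t\E_tJ_t\le n\Big(C\sum_sR(t_s)\Big)^d,
\end{equation}
where $s$ runs over the nonempty epochs. For these $s$, the argument of $\omega_v$ in $R(t_s)$ equals $s+\Delta+H-x_v(t_s)$.

Apply Lemma \ref{lem:key} at each time $t_s$. By part (a), with high probability the bins with $x_v(t_s)\ge\Delta+i^*$ contribute at most $s^*n^{-2/3}=o(n^{-1/d})$ to $\sum_sR(t_s)$. Let $R'$ be the contribution of the other pairs $(v,s)$. For such a pair, let $i\in\{0,\dots,i^*\}$ be least with $x_v(t_s)<\Delta+i$. Its term is at most $n^{-1}e^{-c_1r(v)(s+H-i)}$, and by part (b) a given value of $i$ occurs with probability at most $Ce^{-c_1d^i}$. Summing over $s$ and using \eqref{eq:count},
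\begin{equation}\label{eq:R}
\E R'\le Cn^{-1/d}\sum_{i=0}^{i^*}\sum_{r\ge3}\exp\Big(L_r+r\log k-c_1\big(d^i+r(H-i)\big)\Big).
\end{equation}

Take $A\ge\max\{4\log k/c_1,\ \log_d(2/c_1)\}$. Then $r\log k\le\frac{c_1}4r(H-i)$. If $d^i\ge2L_r/c_1$, then $L_r\le\frac{c_1}2d^i$. If not, then $i\le\log_dL_r+A$. The definition of $H$ then gives $H-i\ge AL_r/r$, so $L_r\le\frac{c_1}4r(H-i)$. In both cases the exponent in \eqref{eq:R} is at most $-\frac{c_1}2(d^i+r(H-i))$. Hence
\[
\E R'\le Cn^{-1/d}\sum_{i\ge0}e^{-c_1(d^i+H-i)/2}\le Cn^{-1/d}e^{-c_1H/2}=o(n^{-1/d}),
\]
since $H\ge\log_d\log n$. By Markov's inequality there is a deterministic $\varepsilon_n\to0$ such that \eqref{eq:sumJ} is at most $\varepsilon_n$ with high probability. Lemma \ref{lem:dev}(b) completes the proof.
\end{proof}

By Lemma \ref{lem:window}(d), the probability that $N^l_{W_j(t)}(t)>\Delta$ for some $l\ne j$ and some $t\in[t_{s^*},m)$ is at most
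\[
d^2s^*\tau\,\pi(\Delta)\le d^2s^*n^{1/(30d)-2/(3d)}=o(1).
\]
Outside this event, if $J_t=0$ then some sampled bin has load below $m/n+H+d\Delta$ at time $t$. Together with \eqref{eq:A} and Claim \ref{cl:J}, this shows that with high probability
\begin{equation}\label{eq:almost}
\Gap(m)\le H+d\Delta+1\le F_A(G)+C_2+C_2\frac{\log n}{r_0}
\end{equation}
for some constant $C_2$.

It remains to absorb the last term. By \eqref{eq:count} and the definition of $r_0$, we have $L_{r_0}+dr_0\log k\ge\frac14\log n$. So either $\log n/r_0\le8d\log k$, and we are done, or $L_{r_0}\ge\frac18\log n$. In the second case
\[
F_{8C_2}(G)\ge\log_d\log n-3+C_2\log n/r_0 .
\]
The function $a\mapsto F_a(G)$ is convex, and $F_0(G)=\log_d\log n$ because $L_g\le\log n$. Thus $F_A+F_{8C_2}-F_0\le F_{A+8C_2}$, and \eqref{eq:almost} is at most $F_{A+8C_2}(G)+C_2+3$. This proves Theorem \ref{thm:upper}. \qed

\section{The Lower Bound: Main Results}

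\begin{thm}\label{thm:lower}
Let $a=1/(10d^2\log k)$. Under Assumption \ref{as} there is a constant $C$ such that, for every $m\ge n$, with high probability $\Gap(m)\ge F_a(G)-C$.
\end{thm}

We use the last $n$ balls. The first half of them raise many bins of a prescribed set to a high level. This set will consist of vertices on short cycles. During the second half, the walkers reach $d$ of those bins at the same moment and go around the cycles repeatedly.

\subsection{Preliminary Results}

\begin{lemma}\label{lem:low}
There is a constant $C_3\ge1$ with the following property. Let $m\ge n$ and $S\subseteq V$ with $|S|\ge n^{1/3}$, and let $i\ge0$ be an integer with $C_3d^i\le\frac1{10}\log n$. Then with high probability, uniformly in $S$ and $i$, at least $e^{-C_3d^i}|S|$ bins of $S$ have load at least $m/n+i-C$ at time $m-\lceil n/2\rceil$.
\end{lemma}

\begin{proof}
Put $u_0=m-n$ and $u_{i+1}=u_i+\lfloor2^{-i-2}n\rfloor$, so that $u_i\le m-\lceil n/2\rceil$ for all $i$. With $K$ from \eqref{eq:K}, define
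\[
\eta_0=\frac12,\qquad \eta_{i+1}=\frac{2^{-i-5}}{K+1}\Big(\frac{\eta_i}4\Big)^d .
\]
The increments of $d^{-i}\log(1/\eta_i)$ are summable, so $\eta_i\ge e^{-C_3d^i}$ for some constant $C_3\ge1$. In the range of the lemma we therefore have $\eta_i\ge n^{-1/10}$ and $2^i\le\log n$.

By Lemma \ref{lem:pot} and Markov's inequality, there is a deterministic integer $\ell\ge m/n-C$ such that, with high probability, half of $V$ and half of $S$ have load at least $\ell$ at time $u_0$. Consider the events
\begin{align*}
\mathcal H_i&=\big\{\,|\{v\in V:Q_v(u_i)\ge\ell+i\}|\ge\eta_in\,\big\},\\
\mathcal H_i'&=\big\{\,|\{v\in S:Q_v(u_i)\ge\ell+i-1\}|\ge\eta_i|S|\,\big\}.
\end{align*}
They hold for $i=0$ with high probability, and we pass from $i$ to $i+1$.

Consider the times $u_i+\tau\le t<u_{i+1}$, of which there are at least $2^{-i-3}n$. Call $t$ \emph{quiet} if $N_{W_j(t)}(t)\le K$ for all $j$. By \eqref{eq:K}, $t$ is quiet with probability at least $1/2$ given $\F_{t-\tau}$ and $\mathbf W(t)$. We define two indicators.
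\begin{itemize}
\item $X_t=1$ if $t$ is quiet and all sampled bins had load exactly $\ell+i$ at time $t-\tau$. We charge $t$ to the bin that receives the ball. At time $t+1$ its load is at least $\ell+i+1$.
\item $X_t'=1$ if $t$ is quiet, $W_1(t)$ is in $S$ and had load exactly $\ell+i-1$ at time $t-\tau$, and the other $d-1$ sampled bins had load at least $\ell+i$ at that time. We charge $t$ to $W_1(t)$. At time $t+1$ its load is at least $\ell+i$: either it has already grown, or it is the unique least loaded sample and receives the ball.
\end{itemize}
In each count, a bin is charged at most $K+1$ times. Indeed, suppose $v$ is charged first at time $t'$ and last at time $t''$. Then $Q_v(t''-\tau)<Q_v(t'+1)$, so $t'\ge t''-\tau$. Every charge before $t''$ is therefore a visit counted by $N_v(t'')\le K$.

Suppose $\mathcal H_i\cap\mathcal H_i'$ holds and $\mathcal H_{i+1}'$ fails. The charging gives $\sum_tX_t'\le(K+1)\eta_{i+1}|S|$. On the other hand, throughout $[u_i,u_{i+1}]$ at least $\eta_i|S|/2$ bins of $S$ have load exactly $\ell+i-1$, and at least $\eta_in$ bins have load at least $\ell+i$. By Lemma \ref{lem:window}(a),
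\[
\E_tX_t'\ge\frac12\Big(\frac{\eta_i}4\Big)^d\frac{|S|}n,\qquad\text{so}\qquad
\sum_t\E_tX_t'\ge2(K+1)\eta_{i+1}|S| .
\]
Unconditionally, $\E X_t'\le\P(W_1(t)\in S)=|S|/n$. By Lemma \ref{lem:dev}(a), such a deviation has probability at most
\[
\frac{3\tau|S|}{(\eta_{i+1}|S|)^2}\le3n^{1/60+1/5-1/3}=3n^{-7/60}.
\]

If $\mathcal H_i$ holds and $\mathcal H_{i+1}$ fails, then at least $\eta_in/2$ bins have load exactly $\ell+i$ throughout $[u_i,u_{i+1}]$. The same calculation applies to $X_t$, with $n$ in place of $|S|$. A union bound over the $O(\log\log n)$ stages proves the lemma.
\end{proof}

\subsection{Proof of the Main Theorem}

Lemma \ref{lem:low}, with $S=V$ and the largest admissible $i$, gives $\Gap(m)\ge\log_d\log n-C$ with high probability. We may therefore assume that, for some $g$ and $L=L_g$,
\[
F_a(G)=\log_dL+aL/g>\log_d\log n+1 .
\]
Since $L\le\log n$, this forces $g<aL<L$. It also forces $L\ge20\log\log n$, because $20a/3<1/(2\log d)$. In particular $n\phi_g^d=e^L$ and $\gamma\le g$.

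Choose $g'\le g$ such that the set $S$ of vertices on cycles of length exactly $g'$ has size at least $\phi_gn/g$. Then $|S|\ge n^{1/2}/\log n\ge n^{1/3}$. Apply Lemma \ref{lem:low} with the largest $i$ such that $C_3d^i\le L/(10d)$. With high probability, at time $m-\lceil n/2\rceil$ there is a set $S'\subseteq S$ with
\[
|S'|\ge e^{-L/(10d)}\phi_gn/g,
\]
all of whose bins have load at least $m/n+\log_dL-C$. Condition on a history up to that time for which this holds. For each $v\in S'$, fix an oriented $g'$-cycle through $v$, and let $\vec e_v$ be its edge entering $v$.

Put $b=\lfloor L/(10dg\log k)\rfloor$, so that $bg'<\tau$. The remaining time contains at least $n/(5\tau)$ disjoint blocks of length $2\tau$. Call the block starting at time $u$ \emph{successful} if, at time $u+\tau$, every walker is on some $\vec e_v$ with $v\in S'$ and then goes $b$ times around the corresponding cycle. By Lemma \ref{lem:walk}(b), given $\F_u$ this has probability at least
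\[
p=\Big(\frac{|S'|}{2kn}\Big)^dk^{-dgb}\ \ge\ \frac{e^{4L/5}}{n(2kg)^d}\ \ge\ \frac{e^{7L/10}}n .
\]
The last step uses $g\le L$ and $L\ge20\log\log n$. Also $\tau\le3T\log^2n\le3e^{L/5}$. So the probability that no block is successful is at most
\[
\exp\big(-pn/(5\tau)\big)\le\exp(-e^{L/2}/15)=o(1).
\]
In a successful block, $b+1$ balls are offered the same tuple of $d$ bins from $S'$. One of these bins gains at least $(b+1)/d\ge aL/g$ balls. Hence $\Gap(m)\ge\log_dL+aL/g-C$, which proves Theorem \ref{thm:lower}. \qed

\section{Discussion}\label{sec:disc}

Write $\Lambda(G)=\max_{g\ge3}L_g/g$. For every $a>0$, definition \eqref{eq:F} gives
\[
\max\{\log_d\log n,\ a\Lambda(G)\}\le F_a(G)\le\log_d\log n+a\Lambda(G).
\]
Moreover $\Lambda(G)\le1+\log n/\gamma$, since $L_g=1$ for $g<\gamma$. The two theorems therefore imply the following.

\begin{cor}\label{cor:main}
Under Assumption \ref{as}, for every $m\ge n$, with high probability:
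\begin{enumerate}[(a)]
\item $\Gap(m)=\Theta(\log\log n+\Lambda(G))$;
\item $\log_d\log n-C\le\Gap(m)\le\log_d\log n+C(1+\Lambda(G))$, and in particular
\[
\Gap(m)\le\log_d\log n+O(1+\log n/\gamma).
\]
\end{enumerate}
\end{cor}

For $d=2$ and $m=n$, part (b) contains both upper bounds of \cite{TS} for this scheme. It also shows that the leading term is exactly $\log_d\log n$ as soon as $\gamma=\omega(\log n/\log\log n)$. The dependence on the girth cannot be improved.

\begin{cor}\label{cor:sharp}
Let $3\le g(n)=o(\log n)$. For infinitely many $n$ there is a $14$-regular graph with $\lambda<10$ and girth $g=g(n)$ such that, for every $m\ge n$, with high probability
\[
\Gap(m)=\log_d\log n+\Theta(\log n/g).
\]
\end{cor}

\begin{proof}
Start from a non-bipartite $14$-regular graph of Lubotzky, Phillips and Sarnak \cite{LPS}. It has $\lambda\le2\sqrt{13}$ and girth at least $\frac23\log_{13}n$. Choose greedily $n^{1-o(1)}$ centers at pairwise distance more than $10g$. Starting at each center, take a path $v_0v_1\dots v_{g+1}$, and replace the edges $v_0v_1$ and $v_gv_{g+1}$ by $v_1v_g$ and $v_0v_{g+1}$.

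Degrees are preserved. In total we remove one matching and add another, so each eigenvalue moves by at most $2$. Thus $\lambda\le2\sqrt{13}+2<10$.

A cycle of length at most $g$ must use a new edge. Since the centers are far apart, it stays within the original ball of radius $3g$ about one center, which was a tree. The two deletions cut this tree into three pieces. One new edge joins two of the pieces, and the other closes the single cycle $v_1\dots v_g$. So the girth is $g$ and $\phi_g=n^{-o(1)}$, whence $L_g=(1-o(1))\log n$. Apply Theorem \ref{thm:lower} and Corollary \ref{cor:main}(b).
\end{proof}

\begin{remark}
The number of short cycles matters as much as their length. Take $g=3$ above and use only $M$ of the centers. Every cycle shorter than the original girth uses a new edge, so $\phi_rn\le4M\cdot14^{r}$ for such lengths $r$. If $M\le n^{1-1/d}$, then $\Lambda=O(1)$ and the gap is $\log_d\log n\pm O(1)$. If $M\ge n^{1-1/d+\varepsilon}$ for a fixed $\varepsilon>0$, the gap is $\Theta(\log n)$.
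\end{remark}

\begin{cor}
Let $G$ be a uniformly random $k$-regular graph on $n$ vertices. For every $m\ge n$, with probability $1-o(1)$ over the graph and the walks, $\Gap(m)=\log_d\log n\pm O(1)$.
\end{cor}

\begin{proof}
By Friedman's theorem \cite{Friedman}, for any fixed $\varepsilon>0$ we have $\lambda\le2\sqrt{k-1}+\varepsilon$ with probability $1-o(1)$. So Assumption \ref{as} holds. In the configuration model, the expected number of cycles of length $j$ is
\[
\frac1{2j}\prod_{i=0}^{j-1}\frac{(n-i)k(k-1)}{kn-2i-1}\le\frac{(k-1)^j}j .
\]
This model is simple with probability bounded away from zero, and is then uniform \cite{Bollobas}. Hence $\E[\phi_gn]\le C(k-1)^g$. By Markov's inequality and a union bound, with probability $1-o(1)$ we have $\phi_gn\le k^g\log n$ for all $g$. Then $n\phi_g^d\le k^{dg}$, so $\Lambda(G)\le d\log k$. Apply Corollary \ref{cor:main}(b).
\end{proof}

\section{Conclusion}

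For every expander of fixed degree and every $m\ge n$, the gap of the reset-free scheme is governed by the numbers of vertices on short cycles, through the single expression \eqref{eq:F}. The bounds agree up to an additive constant when $\Lambda(G)=O(1)$, to first order when $\Lambda(G)=o(\log\log n)$, and up to a constant factor in all cases.

We have not determined the best coefficient of $L_g/g$, and the constants $a$ and $A$ in our theorems differ. We expect this coefficient to depend on how the short cycles overlap, which the fractions $\phi_g$ do not record. We have also kept $k$ and $d$ fixed, and Assumption \ref{as} excludes bipartite graphs.

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:walk}]
(a) Suppose two distinct non-backtracking walks of length $h$ from $v$ end at the same vertex. Delete their longest common final segment, follow one of them, and return along the other. This shows $r(v)\le2h$. There are more than $2^h$ non-backtracking walks of length $h$ from $v$, so $r(v)\le2\lceil\log_2n\rceil\le3\log n$. Also $r(v)\ge\gamma$, as a closed non-backtracking walk contains a cycle. Thus $T\le n^{3/(100d)}$, which gives the bound on $\tau$.

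(b) Let $P$ be the transition matrix on directed edges. We use a result of Lubetzky and Peres \cite[Proposition 3.1]{LP}. For a connected $k$-regular graph, $(k-1)P$ is unitarily similar to a block diagonal matrix with the following blocks: one scalar $k-1$; scalars $\pm1$; and, for each $2\le i\le n$, a triangular $2\times2$ block whose diagonal entries are the roots of $z^2-\lambda_iz+k-1$.

Non-real roots have modulus $\sqrt{k-1}$. Real roots have the same sign, have product $k-1$, and their moduli sum to $|\lambda_i|<k$. So both moduli lie in $(1,k-1)$, and each is at most $\lambda-1\le k-1-\delta/T$. Thus all diagonal entries of the nontrivial blocks of $P$ have modulus at most $\rho=e^{-c_2/T}$, for a small constant $c_2>0$ with $\rho\ge1/2$. The off-diagonal entries have modulus at most $1$, since $P$ is doubly stochastic. The $t$-th power of each such block has norm at most $\rho^t+t\rho^{t-1}$. Hence, for all directed edges $\vec e,\vec e\,'$,
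\begin{equation}\label{eq:mix}
\Big|P^t(\vec e,\vec e\,')-\frac1{kn}\Big|\le(1+2t)e^{-c_2t/T}.
\end{equation}
For $\tau/2\le t\le\tau$ the right side is at most $(1+2\tau)e^{-c_2\log^2n}\le1/(kn^2)$.

(c) Write $r=r(v)$, start the walk on any edge with head $v$, and let $p_t$ be the probability that it is at $v$ at time $t$. Then $p_t=0$ for $0<t<r$. Let $h=\lfloor(r-1)/2\rfloor$. By the observation in (a), at most one non-backtracking walk of length $h$ leads from a given vertex to $v$. Conditioning on time $t-h$ gives $p_t\le(k-1)^{-h}\le2\cdot2^{-r/2}$ for $t\ge r$. We use this for $t\le Tr/c_2$, and \eqref{eq:mix} for larger $t$:
\[
\sum_{t=1}^\tau p_t\le CTr\,2^{-r/2}+\frac\tau n+CT^2e^{-r/2}\le C_4e^{-r/4}
\]
for a constant $C_4\ge1$. Here we used $T\le e^{r/200}$ and $\tau/n\le n^{-3/4}\le e^{-r/4}$.

Now take an arbitrary start and apply the strong Markov property at visits to $v$. If $C_4e^{-r/4}\le e^{-r/8}$, the first visit is followed by $b$ more with probability at most $e^{-rb/8}$. Otherwise $r$ is bounded by a constant. By Markov's inequality, any visit is followed by $\lceil2C_4\rceil$ more within $\tau$ steps with probability at most $1/2$. So the probability of $b$ further visits is at most $2^{-\lfloor b/\lceil2C_4\rceil\rfloor}\le2e^{-crb}$.
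\end{proof}

The proof of Lemma \ref{lem:pot} uses one inequality.

\begin{claim}\label{cl:sinh}
Let $Y$ take finitely many values and have mean zero. Let $X=\sinh Y$, and let $X'$ be an independent copy of $X$. Then $3\,\E|X-X'|\ge\E\cosh Y-1$.
\end{claim}

\begin{proof}
We may assume that $Y$ is not identically zero and, by symmetry, that it has a median $\mu\ge0$. Then $p=\P(Y<0)\in(0,1/2]$ and $\E Y^-=\E Y^+\ge\mu/2$. By convexity of $\sinh$ on $[0,\infty)$,
\[
\E|X-X'|\ge2(1-p)\,\E X^-\ge\E X^-\ge p\sinh(\E Y^-/p)\ge\tfrac12\sinh(2\E Y^-)\ge\tfrac12\sinh\mu .
\]
A median minimizes the mean absolute deviation, so $\E|X-\sinh\mu|\le\E|X-X'|$. Therefore $\E|X|\le3\,\E|X-X'|$. Finally, $|\sinh y|\ge\cosh y-1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pot}]
For a small constant $0<\alpha\le\alpha_0$, let $f(x)=\cosh(\alpha x)$ and
\[
\Phi(t)=\frac1n\sum_vf(x_v(t)),\qquad
\Psi(t)=\frac1{|S|}\sum_{v\in S}e^{-\alpha x_v(t)},\qquad
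\Gamma(t)=\Phi(t)+\frac{\Psi(t)}{10^4d}.
\]
Fix $t\ge0$, and abbreviate $y_v=x_v(t-\tau)$ and $N_v=N_v(t)$. Then $\sum_vy_v=0$ and $y_v-\tau/n\le x_v(t)\le y_v+N_v$.

\emph{Step 1: the drift of $\Phi$.} Let $J$ be the bin that receives ball $t$. Let $Z$ be whichever of $W_1(t),W_2(t)$ has the smaller value of $y$, taking $W_1(t)$ in a tie. The allocation rule gives $x_J(t)\le x_Z(t)\le y_Z+N_Z$. By convexity of $f$,
\begin{align*}
n\big(\Phi(t+1)-\Phi(t)\big)
&\le f'(x_J(t)+1)-\frac1n\sum_vf'(x_v(t)-1/n)\\
&\le f'(y_Z+N_Z+1)-\frac1n\sum_vf'(y_v-1).
\end{align*}
We have $|f'(y+z)-f'(y)|\le\alpha^2|z|e^{\alpha|z|}f(y)$, and $\E_tf(y_Z)\le4\Phi(t-\tau)$ by Lemma \ref{lem:window}(a). The bin $Z$ is determined by $\F_{t-\tau}$ and $\mathbf W(t)$, so \eqref{eq:K} applies to it. We obtain
\[
n\,\E_t[\Phi(t+1)-\Phi(t)]\le\E_tf'(y_Z)-\frac1n\sum_vf'(y_v)+C\alpha^2\Phi(t-\tau),
\]
with $C$ independent of $\alpha$.

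Treat $y$ as fixed, and let $X,X'$ be the values of $\sinh(\alpha y_v)$ at two independent uniform bins. By Lemma \ref{lem:window}(a), $\E_tf'(y_Z)$ is within $C\Phi(t-\tau)/n$ of
\[
\alpha\,\E\min\{X,X'\}=\frac1n\sum_vf'(y_v)-\frac\alpha2\,\E|X-X'|.
\]
Claim \ref{cl:sinh} now bounds $n\,\E_t[\Phi(t+1)-\Phi(t)]$ by $-\frac\alpha6(\Phi(t-\tau)-1)+C(\alpha^2+1/n)\Phi(t-\tau)$. So for each sufficiently small fixed $\alpha$, and large $n$,
\begin{equation}\label{eq:dPhi}
n\,\E_t[\Phi(t+1)-\Phi(t)]\le\alpha-\frac\alpha{12}\Phi(t-\tau).
\end{equation}

\emph{Step 2: the drift of $\Psi$.} Take $\alpha$ so small that $e^{-\alpha K}(1-e^{-\alpha})\ge0.9\alpha$, and put $z_v=e^{-\alpha y_v}$. Then
\begin{align*}
e^{-\alpha x_v(t+1)}-e^{-\alpha x_v(t)}
&=e^{-\alpha x_v(t)}\big(e^{\alpha/n}-1-\one\{J=v\}\,e^{\alpha/n}(1-e^{-\alpha})\big)\\
&\le\alpha z_v\big(1.1/n-0.9\cdot\one\{J=v,\ N_v\le K\}\big).
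\end{align*}
Call $v$ \emph{low} if at most $n/(100d)$ bins $u$ have $y_u\le y_v+K$. Suppose that one walker is at $v$, the others are at bins with $y_u>y_v+K$, and $N_v\le K$. Then $J=v$, by \eqref{eq:stale}. The $d$ choices of walker give disjoint events. If $v$ is low, each has $\P_t$-probability at least $0.95/n$, by Lemma \ref{lem:window}(a) and \eqref{eq:K}. Since $d\ge2$, the conditional mean of the display is then at most $-\alpha z_v/(2n)$.

If $v$ is not low, then $\Phi(t-\tau)\ge\frac1{200d}e^{-\alpha K}z_v\ge z_v/(250d)$. So $1.1z_v\le-z_v/2+400d\,\Phi(t-\tau)$. Averaging over $v\in S$,
\[
n\,\E_t[\Psi(t+1)-\Psi(t)]\le-\frac\alpha2\Psi(t-\tau)+400d\alpha\,\Phi(t-\tau).
\]
Put $\xi_t=\Gamma(t+1)-\Gamma(t)$ and $q=\alpha/(24n)$. Combining the last bound with \eqref{eq:dPhi},
\begin{equation}\label{eq:dGamma}
\E_t\xi_t\le q\big(24-\Gamma(t-\tau)\big)\qquad(t\ge0).
\end{equation}

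\emph{Step 3: the mean.} For $t\le0$, $\Gamma(t)$ is constant and at most $2$. By \eqref{eq:dGamma}, $\E\xi_t\le24q$ for all $t$, so $\E\Gamma(t-\tau)\ge\E\Gamma(t)-1$. Using \eqref{eq:dGamma} again, $\E\Gamma(t+1)\le(1-q)\E\Gamma(t)+25q$. Hence $\E\Gamma(t)\le25$ for all $t$.

\emph{Step 4: concentration.} Fix $\alpha$ so that Steps 1--3 apply to both $\alpha$ and $2\alpha$. The subscript $2\alpha$ will mark the potentials with the larger parameter. In one step every $x_v$ falls by $1/n$ and one sampled bin gains $1$. So
\[
|\xi_t|\le\frac Cn\Gamma(t)+\frac Cn\sum_jf(x_{W_j(t)}(t))+\frac C{|S|}\sum_j\one\{W_j(t)\in S\}\,z_{W_j(t)} .
\]
We have $\Gamma^2\le C\Gamma_{2\alpha}$ by Cauchy--Schwarz, and $f(x_v(t))^2\le\cosh(2\alpha y_v)e^{2\alpha(N_v+1)}$. Lemma \ref{lem:window}(a), \eqref{eq:K} and Step 3 give
\[
\E\xi_t^2\le\frac C{n^2}\,\E\big[\Gamma_{2\alpha}(t)+\Phi_{2\alpha}(t-\tau)\big]+\frac C{n|S|}\,\E\Psi_{2\alpha}(t-\tau)\le\frac C{n|S|}=:\sigma^2 .
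\]
By \eqref{eq:dGamma},
\[
\Gamma(t+1)-24\le(1-q)\big(\Gamma(t)-24\big)+q\big(\Gamma(t)-\Gamma(t-\tau)\big)+(\xi_t-\E_t\xi_t).
\]
Iterating from $\Gamma(0)\le24$, we get $\Gamma(m)-24\le M_1+M_2$, where
\[
M_1=\sum_{t=0}^{m-1}q(1-q)^{m-1-t}\big(\Gamma(t)-\Gamma(t-\tau)\big),\qquad
M_2=\sum_{t=0}^{m-1}(1-q)^{m-1-t}(\xi_t-\E_t\xi_t).
\]
The triangle inequality in $L^2$ gives $\E M_1^2\le\tau^2\sigma^2$, and Lemma \ref{lem:dev}(a) gives $\E M_2^2\le3\tau\sigma^2/q$. Both are at most $C\tau/|S|$. By Chebyshev's inequality, $\P(\Gamma(m)>25)\le C\tau/|S|$, which proves the lemma.
\end{proof}

\end{document}
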